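\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A tree lower bound for the occupancy fraction of regular bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $d\geq 16$, and at every fugacity, the hard-core occupancy fraction of any $d$-regular bipartite graph is at least that of the translation-invariant measure on the infinite $d$-regular tree. Davies, Jenssen, Perkins, and Roberts proved this for vertex-transitive graphs and left open whether transitivity is needed. Our theorem answers their question in all degrees except $3\leq d\leq 15$. As a corollary we find, for $d\geq 16$, the exact infimum of the occupancy fraction up to the uniqueness threshold.
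\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix a degree $d$ and a real number $\lambda>0$, and let $x$ be the unique positive solution of
\begin{equation} \label{eqn:x}
x(1+x)^{d-1}=\lambda.
\end{equation}
Here are two ways to produce a random independent set. In the first, take a finite $d$-regular bipartite graph and choose an independent set $I$ with probability proportional to $\lambda^{|I|}$. In the second, take the infinite $d$-regular tree and occupy its root with probability $x/(1+2x)$. Then work outwards, occupying each child of an unoccupied vertex with probability $x/(1+x)$ and no child of an occupied vertex. The two random sets obey the same local conditional laws. Our main result is that, once $d\geq 16$, the first is always at least as dense as the second.

\begin{definition}
Let $G$ be a finite simple graph with $N$ vertices. The \emph{hard-core model} on $G$ at \emph{fugacity} $\lambda$ gives each independent set $I$ probability $\lambda^{|I|}/Z_G(\lambda)$, where $Z_G(\lambda)\coloneqq\sum_I\lambda^{|I|}$. Its \emph{occupancy fraction} is $\alpha_G(\lambda)\coloneqq \EE|I|/N$. The occupancy fraction of the translation-invariant measure on the $d$-regular tree is
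\[ \tau_d(\lambda)\coloneqq \frac{x}{1+2x}, \qquad \text{with $x$ as in~\eqref{eqn:x}.}\]
\end{definition}

Since $\alpha_G(\lambda)$ is the derivative of $\frac1N\log Z_G(\lambda)$ with respect to $\log\lambda$, a bound on the occupancy fraction can be integrated to a bound on $Z_G$. One cannot in general go the other way.

We first recall what is known. Kahn~\cite{kahn} showed that the complete bipartite graph $K_{d,d}$ has the most independent sets, after normalizing for size, among $d$-regular bipartite graphs. Davies, Jenssen, Perkins, and Roberts~\cite{djpr1} strengthened this by proving that $K_{d,d}$ maximizes $\alpha_G(\lambda)$ among all $d$-regular graphs.

At the other extreme, it follows from work of Ruozzi~\cite{ruozzi} that every $d$-regular bipartite graph satisfies
\begin{equation} \label{eqn:ruozzi}
\frac1N\log Z_G(\lambda)\geq\int_0^\lambda\frac{\tau_d(u)}{u}\,du.
\end{equation}
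Davies, Jenssen, Perkins, and Roberts~\cite[Theorem 2]{djpr1} proved the differentiated form $\alpha_G(\lambda)\geq\tau_d(\lambda)$, but only for \emph{vertex-transitive} $G$. They cautioned that it might fail without this hypothesis, so their paper leaves the following question.

\begin{question}[{See~\cite{djpr1}}] \label{q:djpr}
Does $\alpha_G(\lambda)\geq\tau_d(\lambda)$ hold for every $d$-regular bipartite graph $G$ and every $\lambda>0$?
\end{question}

There was reason for caution. Csikv\'ari~\cite{csikvari} proved parallel results for matchings in vertex-transitive bipartite graphs, and some of these are false for general regular bipartite graphs. Without transitivity, the lower bound of~\cite{djpr2} for triangle-free graphs is available, but it agrees with $\tau_d(\lambda)$ only asymptotically, as $d\to\infty$ and $\lambda\to0$.

We prove the following.

\begin{thm} \label{thm:main}
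Let $d\geq16$ and let $G$ be a $d$-regular bipartite graph. Then $\alpha_G(\lambda)\geq\tau_d(\lambda)$ for every $\lambda>0$.
\end{thm}

For $d\leq 2$ every component of $G$ is vertex-transitive, so the answer to Question~\ref{q:djpr} is again yes. We do {\bf not} settle the thirteen degrees $3\leq d\leq15$.

Theorem~\ref{thm:main} says that the difference between the two sides of~\eqref{eqn:ruozzi} is a nondecreasing function of $\lambda$. The theorem is also best possible up to the \emph{uniqueness threshold} $\lambda_c(d)\coloneqq(d-1)^{d-1}/(d-2)^d$. Indeed, for $\lambda\leq\lambda_c(d)$ the tree has a unique Gibbs measure~\cite{kelly}, so $\alpha_G(\lambda)\to\tau_d(\lambda)$ along any sequence of $d$-regular graphs whose girth tends to infinity. There are bipartite such sequences, and we obtain:

\begin{cor}
Let $d\geq16$ and $0<\lambda\leq\lambda_c(d)$. Then the infimum of $\alpha_G(\lambda)$ over all $d$-regular bipartite graphs $G$ is $\tau_d(\lambda)$.
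\end{cor}

Regularity is essential. We will see in Example~\ref{ex:irregular} that, for every $d\geq3$, the inequality fails for some bipartite graphs of maximum degree at most $d$.

The proof in~\cite{djpr1} gives a nonlinear inequality between the occupation probability of a vertex and those of its neighbors. Transitivity makes all these probabilities equal, and the inequality can then be solved. We instead sum the inequality over all vertices and redistribute the sum over the edges, which leaves a problem about a function of one variable. That function is not concave, but it lies below the tangent line we need as long as $\lambda$ is not too large. For larger $\lambda$ we use two global arguments, which compare the model with the independent sets lying on one side of $G$. For $d\geq16$ the ranges of the three arguments cover every fugacity.

The paper is organized as follows. Section~\ref{sec:background} collects the facts we use about toggling, correlation, and entropy. Sections~\ref{sec:small}, \ref{sec:mid}, and~\ref{sec:large} treat small, intermediate, and large fugacities. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}, and then give two examples concerning its hypotheses and its strength. Section~\ref{sec:future} lists some remaining problems.

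\section{Background on toggling, correlation, and entropy} \label{sec:background}

All logarithms are natural. Throughout, $I$ is drawn from the hard-core model on $G$ at fugacity $\lambda$, and $p_v\coloneqq\PP(v\in I)$. We write $N(v)$ for the set of neighbors of $v$. When $d\geq2$ and $\lambda$ are understood, $x$ is given by~\eqref{eqn:x}, and we set $\alpha\coloneqq\alpha_G(\lambda)$ and $\tau\coloneqq\tau_d(\lambda)$. Both $x$ and $\tau$ increase with $\lambda$, and $x<\lambda$.

\subsection{Toggling}

Say that $v$ \emph{can be toggled into} $I$ if $I$ contains neither $v$ nor any of its neighbors. The next lemma is the standard starting point of the occupancy method~\cite{djpr1}. It is a weighted form of the toggle-symmetry of Chan, Haddadan, Hopkins, and Moci~\cite{chhm}.

\begin{lemma} \label{lem:toggle}
For every vertex $v$ we have
\[ p_v=\lambda\,\PP(\text{$v$ can be toggled into $I$}) \quad\text{and}\quad \PP(I\cap N(v)=\varnothing)=(1+1/\lambda)\,p_v.\]
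For every edge $uv$ we have $p_u+p_v\leq2\lambda/(1+2\lambda)$.
\end{lemma}

\begin{proof}
Adding $v$ is a bijection from the independent sets into which $v$ can be toggled to those containing $v$, and it multiplies weights by $\lambda$. This gives the first identity. The second follows because $I$ misses $N(v)$ exactly when $v$ lies in $I$ or can be toggled into $I$. Finally, if $u$ or $v$ can be toggled in, then neither lies in $I$. So each of $p_u$ and $p_v$ is at most $\lambda(1-p_u-p_v)$, and we add these two inequalities.
\end{proof}

\subsection{Correlation}

Suppose that $G$ is bipartite with sides $X$ and $Y$. Order its independent sets by $I\leq J$ if $I\cap X\subseteq J\cap X$ and $I\cap Y\supseteq J\cap Y$. The result is a distributive lattice in which $|I\wedge J|+|I\vee J|=|I|+|J|$. The FKG inequality~\cite{fkg} says that decreasing events are positively correlated under any log-supermodular measure on a finite distributive lattice. The events $\{u\notin I\}$ with $u\in X$ are decreasing, so we have:

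\begin{lemma} \label{lem:fkg}
If $S$ is contained in one side of a bipartite graph, then $\PP(I\cap S=\varnothing)\geq\prod_{u\in S}(1-p_u)$.
\end{lemma}

\subsection{Entropy and logarithms}

The \emph{entropy} of a finite random variable $A$ is $H(A)\coloneqq-\sum_a\PP(A=a)\log\PP(A=a)$. Let $h(p)\coloneqq-p\log p-(1-p)\log(1-p)$. Entropy is subadditive and $h$ is concave. Hence a random subset $A$ of an $n$-element set has $H(A)\leq n\,h(\EE|A|/n)$.

We will also use the following bounds, valid for $z\geq0$:
\begin{equation} \label{eqn:log}
\frac{z}{1+z/2}\leq\log(1+z)\leq\frac{z(6+z)}{6+4z}.
\end{equation}
All three expressions vanish at $z=0$, and their derivatives are in the stated order.

\section{Small fugacities: a tangent line} \label{sec:small}

In this section $G$ is $d$-regular and bipartite, with $d\geq2$. For $0<p<1/2$ define
\[ \Lambda(p)\coloneqq\log p+(d-1)\log(1-p)-d\log(1-2p).\]
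Substituting $p=a/(1+2a)$ gives
\begin{equation} \label{eqn:Lambda}
\Lambda(p)=\log a+(d-1)\log(1+a), \qquad \Lambda'(p)=\frac{(1+2a)^2(1+da)}{a(1+a)}>0.
\end{equation}
In particular $\Lambda(\tau)=\log\lambda$.

For an edge $e=uv$, put $m_e\coloneqq(p_u+p_v)/2$. Because $G$ is regular, the average of $m_e$ over the edges is $\alpha$. By Lemma~\ref{lem:toggle}, $0<m_e\leq\lambda/(1+2\lambda)$.

\begin{lemma} \label{lem:average}
The average of $\Lambda(m_e)$ over the edges of $G$ is at least $\Lambda(\tau)$.
\end{lemma}

\begin{proof}
We begin as in~\cite{djpr1}. Fix a vertex $v$. Conditioned on $v\notin I$, the set $I$ follows the hard-core model on the bipartite graph $G-v$, and a neighbor $u$ of $v$ is occupied with probability $p_u/(1-p_v)$. By Lemmas~\ref{lem:toggle} and~\ref{lem:fkg},
\[ p_v\geq\lambda(1-p_v)\prod_{u\in N(v)}\frac{1-p_u-p_v}{1-p_v}.\]
With $g(p)\coloneqq\log p+(d-1)\log(1-p)$, this reads
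\[ \sum_{u\in N(v)}\Bigl(\frac{g(p_v)}{d}-\log(1-p_u-p_v)\Bigr)\geq\log\lambda.\]
Now sum over $v$. The total contribution of an edge $e=uv$ to the left-hand side is
\[ \frac{g(p_u)+g(p_v)}{d}-2\log(1-2m_e)\leq\frac2d\,\Lambda(m_e),\]
since $g$ is concave. There are $dN/2$ edges, so the lemma follows.
\end{proof}

If $\Lambda$ were concave, Jensen's inequality would finish the proof of Theorem~\ref{thm:main}. But $\Lambda(p)\to\infty$ as $p\to1/2$. The next proposition shows that one numerical check can take the place of concavity on a whole interval of fugacities.

\begin{prop} \label{prop:tangent}
Let $\lambda_1=x_1(1+x_1)^{d-1}$ with $x_1>0$, and suppose that
\begin{equation} \label{eqn:tangent}
(d-1)\log(1+\lambda_1)\leq\frac{(1+2x_1)(1+dx_1)(\lambda_1-x_1)}{x_1(1+x_1)(1+2\lambda_1)}.
\end{equation}
Then $\alpha_G(\lambda)\geq\tau_d(\lambda)$ for all $0<\lambda\leq\lambda_1$.
\end{prop}

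\begin{proof}
The function
\[ (1-2p)^2\Lambda''(p)=4d-\Bigl(\frac{1-2p}{p}\Bigr)^2-(d-1)\Bigl(\frac{1-2p}{1-p}\Bigr)^2\]
increases strictly from $-\infty$ to $4d$ on $(0,1/2)$. So there is a point $p_0$ such that $\Lambda$ is strictly concave on $(0,p_0]$ and strictly convex on $[p_0,1/2)$. Let $L_c(p)\coloneqq\Lambda(c)+\Lambda'(c)(p-c)$ be the tangent line at $c$.

Put $\tau_1\coloneqq x_1/(1+2x_1)$ and $m\coloneqq\lambda_1/(1+2\lambda_1)$, so that $\tau_1<m$. By~\eqref{eqn:Lambda}, the left-hand side of~\eqref{eqn:tangent} is $\Lambda(m)-\Lambda(\tau_1)$ and the right-hand side is $\Lambda'(\tau_1)(m-\tau_1)$. The hypothesis therefore says that $\Lambda(m)\leq L_{\tau_1}(m)$. This forces $\tau_1<p_0$, for otherwise $\Lambda$ would be strictly convex on $[\tau_1,m]$.

Let $\lambda\leq\lambda_1$, so that $\tau\leq\tau_1$. We claim that $\Lambda\leq L_\tau$ on $(0,m]$. On $(0,p_0]$ this is concavity. For $c\leq\tau_1$ the derivative of $L_c(m)$ with respect to $c$ is $\Lambda''(c)(m-c)<0$, and hence $L_\tau(m)\geq L_{\tau_1}(m)\geq\Lambda(m)$. Thus if $m>p_0$, the convex function $\Lambda-L_\tau$ is nonpositive at both ends of $[p_0,m]$, and so throughout. This proves the claim.

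Every $m_e$ lies in $(0,m]$. Averaging the claim over the edges and applying Lemma~\ref{lem:average}, we get $\Lambda(\tau)\leq\Lambda(\tau)+\Lambda'(\tau)(\alpha-\tau)$. Since $\Lambda'(\tau)>0$, we conclude that $\alpha\geq\tau$.
\end{proof}

\begin{cor} \label{cor:small}
If $d\geq16$ and $\lambda/x\leq7/2$, then $\alpha\geq\tau$.
\end{cor}

\begin{proof}
The ratio $\lambda/x=(1+x)^{d-1}$ increases with $\lambda$. So it suffices to verify~\eqref{eqn:tangent} at the fugacity where this ratio equals $7/2$; we drop the subscripts. There $x\leq(7/2)^{1/15}-1<0.0872$. After multiplication by $(1+2\lambda)/((d-1)x(1+2x))$, condition~\eqref{eqn:tangent} becomes
\begin{equation} \label{eqn:check}
\frac{(1+2\lambda)\log(1+\lambda)}{x(1+2x)}\leq\frac52\Bigl(\frac{1}{(d-1)x}+\frac1{1+x}\Bigr).
\end{equation}

By~\eqref{eqn:log}, the left-hand side of~\eqref{eqn:check} is at most $\frac72\varphi(x)$, where
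\[ \varphi(x)\coloneqq\frac{(1+7x)(6+\frac72x)}{(1+2x)(6+14x)}.\]
On $[0,0.0872]$ we have
\[ \frac{\varphi'(x)}{\varphi(x)}=\frac{5}{(1+7x)(1+2x)}-\frac{63}{(6+\frac72x)(6+14x)}\geq\frac52-\frac{63}{36}>0.\]
Also $\varphi(0.0872)=1.197\ldots<1.2$. So the left-hand side is less than $4.2$.

For the right-hand side, \eqref{eqn:log} gives
\[ (d-1)x=\frac{x\log(7/2)}{\log(1+x)}\leq\Bigl(1+\frac x2\Bigr)\log\frac72<1.308.\]
So the right-hand side exceeds $\frac52(0.764+0.919)>4.2$.
\end{proof}

\section{Intermediate fugacities: entropy} \label{sec:mid}

The next bound does not depend on the degree. It combines Lemma~\ref{lem:toggle} with the entropy of one side of the graph, in the manner of Kahn~\cite{kahn}. An estimate of the same kind at $\lambda=1$ underlies the central element theorem of Linial and Saks~\cite{linialsaks}.

\begin{lemma} \label{lem:entropy}
If $G$ is bipartite with sides of equal size, then $\log(1+\lambda)\leq\Psi(\alpha)$, where
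\[ \Psi(p)\coloneqq h(p)+p\log\lambda+p\,(1+1/\lambda)\log(1+\lambda).\]
\end{lemma}

\begin{proof}
Let the sides be $X$ and $Y$, each of size $n$. Let $\alpha_X$ and $\alpha_Y$ be the averages of $p_v$ over $X$ and over $Y$. For $B\subseteq X$, let $f(B)$ be the number of vertices of $Y$ with no neighbor in $B$. The random set $A\coloneqq I\cap X$ satisfies
\[ \PP(A=B)=\lambda^{|B|}(1+\lambda)^{f(B)}/Z_G(\lambda).\]
Taking logarithms and then expectations gives
\[ \log Z_G(\lambda)=H(A)+\EE|A|\log\lambda+\EE f(A)\log(1+\lambda).\]
We have $H(A)\leq n\,h(\alpha_X)$, and $\EE f(A)=n\alpha_Y(1+1/\lambda)$ by Lemma~\ref{lem:toggle}. Every subset of $X$ is independent, so $Z_G(\lambda)\geq(1+\lambda)^n$. Therefore
\[ \log(1+\lambda)\leq h(\alpha_X)+\alpha_X\log\lambda+\alpha_Y(1+1/\lambda)\log(1+\lambda).\]
Average this with the inequality obtained by exchanging $X$ and $Y$, and use the concavity of $h$.
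\end{proof}

\begin{prop} \label{prop:entropy}
Let $G$ be $d$-regular and bipartite. Suppose that $\lambda/x\geq T$ for some $T\geq2$ satisfying
\begin{equation} \label{eqn:T}
\frac{T-1+Tx}{1+Tx/2}\geq1+\log T+\frac{3x}{2}.
\end{equation}
Then $\alpha\geq\tau$.
\end{prop}

\begin{proof}
For $0<p\leq\tau$ we have $\lambda(1-p)/p\geq\lambda(1+x)/x>1$, so $\Psi'(p)>0$. By Lemma~\ref{lem:entropy}, it is therefore enough to prove $\Psi(\tau)\leq\log(1+\lambda)$.

Set $k(x)\coloneqq(1+2x)\log(1+2x)-(1+x)\log(1+x)$. Then $(1+2x)h(\tau)=k(x)-x\log x$. It follows that $(1+2x)\bigl(\log(1+\lambda)-\Psi(\tau)\bigr)=b(\lambda/x)$, where
\[ b(t)\coloneqq\Bigl(1+x-\frac1t\Bigr)\log(1+tx)-x\log t-k(x).\]
With $x$ held fixed,
\[ b'(t)=\frac{\log(1+tx)}{t^2}+\frac{x(t-2)}{t(1+tx)},\]
which is positive for $t\geq2$. So we need only show that $b(T)\geq0$.

We have $k(0)=0$, $k'(0)=1$, and $k''(x)=(3+2x)/((1+x)(1+2x))\leq3$. Hence $k(x)\leq x+3x^2/2$. Together with~\eqref{eqn:log}, this gives
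\[ \frac{b(T)}{x}\geq\frac{T-1+Tx}{1+Tx/2}-\log T-1-\frac{3x}{2}\geq0. \qedhere\]
\end{proof}

\begin{cor} \label{cor:mid}
If $d\geq16$, $\lambda/x\geq7/2$, and $x\leq0.4$, then $\alpha\geq\tau$.
\end{cor}

\begin{proof}
For fixed $T>3$, the left-hand side of~\eqref{eqn:T} decreases with $x$ and the right-hand side increases. So~\eqref{eqn:T} holds on an interval of values of $x$ as soon as it holds at the right endpoint. We use three intervals, and record the two sides of~\eqref{eqn:T} at the right endpoint of each:
\[
\begin{array}{c|c|c|c}
\text{interval} & T & \text{left-hand side} & \text{right-hand side}\\ \hline
(0,0.1] & 7/2 & 2.425\ldots & 2.402\ldots\\
{[0.1,0.2]} & 4 & 2.714\ldots & 2.686\ldots\\
{[0.2,0.4]} & 8 & 3.923\ldots & 3.679\ldots
\end{array}
\]
On the first interval $\lambda/x\geq T$ by hypothesis. On the other two it follows from $\lambda/x\geq(1+x)^{15}$, because $1.1^{15}>4$ and $1.2^{15}>8$. Now apply Proposition~\ref{prop:entropy}.
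\end{proof}

\section{Large fugacities: empty edges} \label{sec:large}

As $\lambda\to\infty$, the quantity $1-2\tau=1/(1+2x)$ decays like a power of $\lambda$. Lemma~\ref{lem:entropy} bounds $1-2\alpha$ only by a multiple of $1/\log\lambda$, so a third argument is needed.

Call an edge \emph{empty} if neither of its ends lies in $I$, and let $D(I)$ be the number of empty edges. In a $d$-regular graph,
\begin{equation} \label{eqn:D}
D(I)=d\,(N/2-|I|).
\end{equation}
We encode an independent set by its empty edges on a spanning tree. Narang~\cite[Lemma 3.1]{narang} uses this encoding to bound $Z_G(\lambda)$, and we convert it into a bound on the occupancy fraction.

\begin{prop} \label{prop:large}
Let $G$ be $d$-regular and bipartite, and let $0\leq s<(\log\lambda)/d$. Then
\[ 1-2\alpha\leq\frac{2\log(1+e^{-s})}{\log\lambda-sd}.\]
\end{prop}

\begin{proof}
The occupancy fraction of $G$ is a weighted average of those of its components, so we may assume that $G$ is connected. Fix a rooted spanning tree. A child is occupied exactly when its parent is unoccupied and the edge between them is not empty. Hence $I$ is determined by the state of the root and the set of empty tree edges. There are at most $D(I)$ empty tree edges and $s\geq0$, so
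\[ \sum_Ie^{-sD(I)}\leq2(1+e^{-s})^{N-1}.\]

Put $r\coloneqq(\log\lambda)/d$. By~\eqref{eqn:D}, the probability of $I$ is proportional to $e^{-rD(I)}$. The two sides of $G$ are independent sets with no empty edges, so $\sum_Ie^{-rD(I)}\geq2$. Jensen's inequality now gives
\[ e^{(r-s)\EE D}\leq\EE\,e^{(r-s)D}=\frac{\sum_Ie^{-sD(I)}}{\sum_Ie^{-rD(I)}}\leq(1+e^{-s})^N.\]
Take logarithms and substitute $\EE D=dN(1-2\alpha)/2$.
\end{proof}

\begin{cor} \label{cor:large}
If $d\geq16$ and $x\geq0.4$, then $\alpha\geq\tau$.
\end{cor}

\begin{proof}
We must show that $1-2\alpha\leq1/(1+2x)$.

Suppose first that $0.4\leq x\leq3$. The function
\[ \log x+15\log(1+x)-2(1+2x)\log2\]
is concave. Its values at $0.4$ and $3$ are $1.63\ldots$ and $12.18\ldots$, so it is positive on $[0.4,3]$. Hence $\log\lambda>2(1+2x)\log2$, and Proposition~\ref{prop:large} with $s=0$ gives the result.

Now suppose that $x\geq3$. By~\eqref{eqn:x} we have $\lambda^{1/d}>x>e$, so we may take $s=(\log\lambda)/d-1$. Then
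\[ 1-2\alpha\leq\frac{2e}{d\,\lambda^{1/d}}\leq\frac{e}{8x}<\frac1{1+2x},\]
where the last inequality holds because $x>e/(8-2e)=1.06\ldots$.
\end{proof}

\section{The main theorem and two examples} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda/x\leq7/2$, apply Corollary~\ref{cor:small}. Otherwise apply Corollary~\ref{cor:mid} when $x\leq0.4$, and Corollary~\ref{cor:large} when $x\geq0.4$.
\end{proof}

Both of our examples rest on one observation. Suppose that a graph on $2n$ vertices has exactly two independent sets of size $n$, none larger, and at least $M$ of size $n-1$. At $\lambda=M/2$ the sets of size $n-1$ weigh at least as much as those of size $n$. So $\PP(|I|<n)\geq1/2$, and
\begin{equation} \label{eqn:obs}
1-2\alpha_G(M/2)\geq\frac1{2n}.
\end{equation}

The first example shows that ``$d$-regular'' cannot be weakened to ``of maximum degree at most $d$.''

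\begin{example} \label{ex:irregular}
Take two complete binary trees of depth $k\geq2$. Identify their roots, and identify their $2^k$ leaves in pairs. Direct the first tree away from the root and the second towards the root. This gives a strongly connected digraph on $n=3\cdot2^k-3$ nodes, with all in-degrees and out-degrees at most $2$.

Let $G$ have vertices $a_i$ and $b_i$ for each node $i$. Its edges are $a_ib_i$ for each node $i$, and $a_ib_j$ for each arc $i\to j$. Then $G$ is bipartite of maximum degree $3$, and it has no independent set larger than $n$. An independent set of size $n$ contains exactly one of $a_i,b_i$ for every $i$, and if it contains $a_i$ then it contains $a_j$ for every arc $i\to j$. By strong connectivity there are exactly two such sets.

On the other hand, choose neither vertex at the root. Choose $b_i$ at the other internal nodes of the first tree, $a_i$ at the other internal nodes of the second tree, and either vertex at each leaf. This gives $M=2^{2^k}$ independent sets of size $n-1$. At $\lambda=M/2$, \eqref{eqn:obs} gives $1-2\alpha_G(\lambda)\geq2^{-k}/6$. Meanwhile
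\[ 1-2\tau_d(\lambda)\leq\frac1{1+x}\leq\lambda^{-1/d}=2^{-(2^k-1)/d}.\]
So for each $d\geq3$ we have $\alpha_G(\lambda)<\tau_d(\lambda)$ once $k$ is large.
\end{example}

At large fugacities one might expect finite regular graphs to be far denser than the tree. The second example shows that the rate $\lambda^{-1/d}$ in the proof of Corollary~\ref{cor:large} cannot be improved.

\begin{example} \label{ex:strands}
A \emph{strand} consists of $L$ copies of $K_{d,d}$, where $d\geq3$. Delete an edge $a_ib_i$ from the $i$th copy, and add the edges $a_ib_{i+1}$ for $1\leq i<L$. Take $d$ disjoint strands and two new vertices $u$ and $v$. Join $u$ to the vertex $b_1$ of each strand, and $v$ to the vertex $a_L$ of each strand. The resulting graph $G$ is connected, $d$-regular, and bipartite, with $2n=2d^2L+2$ vertices. By~\eqref{eqn:D} and connectivity, its only independent sets of size $n$ are its two sides.

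In each strand choose $j\in\{0,\ldots,L\}$, and occupy the side containing $b_i$ in the copies with $i\leq j$ and the side containing $a_i$ in the others. This gives $M=(L+1)^d$ independent sets of size $n-1$. At $\lambda=M/2$, \eqref{eqn:obs} gives
\[ 1-2\alpha_G(\lambda)\geq\frac{1}{2d^2(2\lambda)^{1/d}}.\]
Since $1-2\tau_d(\lambda)\sim\frac12\lambda^{-1/d}$, the bound on $1-2\alpha$ in Theorem~\ref{thm:main} is sharp, along these fugacities, up to a factor depending only on $d$.
\end{example}

\section{Future directions} \label{sec:future}

\subsection{Small degrees}

Propositions~\ref{prop:tangent}, \ref{prop:entropy}, and~\ref{prop:large} hold in every degree $d\geq2$. The hypothesis $d\geq16$ is used only to make their ranges meet. Our proof of Lemma~\ref{lem:average} gives every vertex the same weight, and allowing the weight of $v$ to depend on $p_v$ might extend the first range. We know of no counterexample with $3\leq d\leq15$.

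\subsection{Above the uniqueness threshold}

For $\lambda>\lambda_c(d)$ the tree has further Gibbs measures, which favor one side of the bipartition. Hadas and Peled~\cite{hadaspeled} study this kind of long-range order on finite regular bipartite graphs. We do not know the infimum of $\alpha_G(\lambda)$ in this range. A first step would be to find the limiting behavior of $\lambda^{1/d}\sup_G(1-2\alpha_G(\lambda))$ as $\lambda\to\infty$, where $G$ ranges over $d$-regular bipartite graphs. For large $d$, Example~\ref{ex:strands} and Proposition~\ref{prop:large} place its upper limit between constant multiples of $d^{-2}$ and $d^{-1}$.

\subsection{Independent sets of a fixed size}

Let $i_k$ be the number of independent sets of size $k$ in $G$. By Lemma~\ref{lem:toggle}, Theorem~\ref{thm:main} is a lower bound on the expected number of vertices that can be toggled into $I$. If instead $I$ is uniform among the independent sets of size $k$, this expectation is $(k+1)i_{k+1}/i_k$. It would be interesting to know whether the tree gives a lower bound for these ratios too.

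\end{document}
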